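\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\bar a}
\newcommand{\sav}{\operatorname{sav}}

\title{Sharp Palette Sparsification for $(\deg+1)$ List Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph can be properly colored whenever each vertex $v$ has a palette of $\deg(v)+1$ colors. Suppose each vertex keeps only $\ell$ random colors from its palette. How likely is it that a proper coloring survives?

We determine the asymptotically exact worst-case answer. For every $n$-vertex graph, every choice of palettes, and every $\ell$, the probability that no coloring survives is at most $(1+o(1))\bigl(1-\exp(-ne^{-\ell})\bigr)$. The complete graph attains this bound whenever $\ell=o(\sqrt n)$. In particular:
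\begin{itemize}
\item Sampling $\ln n+\omega(1)$ colors suffices. This proves, in a stronger form, a conjecture of Kahn and Kenney that $(1+\eps)\ln n$ colors suffice. The best previous bound for arbitrary $(\deg+1)$ palettes was $O(\log^2 n)$.
\item The worst-case threshold in the $(\Delta+1)$ palette-sparsification theorem of Assadi, Chen, and Khanna is $\ln n+O(1)$, and we find the limiting probability throughout this window. The best previous bound was $(1+o(1))\ln n$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $G(V,E)$ be an $n$-vertex graph with maximum degree $\Delta$. The palette-sparsification theorem of Assadi, Chen, and Khanna~\cite{ACK} says that $G$ can, with high probability, be properly colored from lists of $O(\log n)$ random colors of $\{1,\dots,\Delta+1\}$. Only edges whose endpoints share a sampled color matter for such a coloring, and there are few of them. This leads to sublinear algorithms in several models.

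A more general problem is \emph{$(\deg+1)$ list coloring}, in which each vertex $v$ has its own palette $S(v)$ of at least $\deg(v)+1$ colors. In both problems cliques are an obstacle to sampling. A $(\Delta+1)$-clique needs all $\Delta+1$ colors, and with $\ell$ samples per vertex a given color is missed with probability about $e^{-\ell}$. This suggests the following question.
\begin{quote}
\emph{Is any graph, with any choice of palettes, harder to sparsify than a clique?}
\end{quote}
We show that, asymptotically, the answer is no.

\subsection{Our Contributions}

\begin{result}[Sharp palette sparsification]\label{res:main}
If each vertex $v$ of an $n$-vertex graph samples $\ell$ colors from an arbitrary palette of size at least $\deg(v)+1$, then the samples fail to contain a proper coloring with probability at most $(1+o(1))\bigl(1-\exp(-ne^{-\ell})\bigr)$.
\end{result}

The formal statement is Theorem~\ref{thm:main}. For $\ell=\ln n+c$ it gives success probability at least $e^{-e^{-c}}-o(1)$. For $\ell\ge(1+c)\ln n$ it gives failure probability at most $(1+o(1))n^{-c}$.

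\smallskip
\emph{Arbitrary palettes.} Alon and Assadi~\cite{AA} showed that $O(\log n)$ samples suffice when $S(v)=\{1,\dots,\deg(v)+1\}$, and also for arbitrary palettes of size $(1+\eps)\deg(v)$. For arbitrary palettes of size $\deg(v)+1$, the best previous bound we know of is $O(\log^2 n)$, due to Halld\'orsson, Kuhn, Nolin, and Tonoyan~\cite{HKNT}. Kahn and Kenney~\cite[Conjecture~1.4]{KK2} conjectured that $(1+\eps)\ln n$ samples suffice. Ashvinkumar and Kenney~\cite{AK} stated the weaker bound $O(\log n)$ as a separate conjecture. Result~\ref{res:main} proves both.

\smallskip
\emph{Palettes of size $\Delta+1$.} Kahn and Kenney reduced the sample size of~\cite{ACK} to $(1+o(1))\ln n$, first for a common palette~\cite{KK1} and then for arbitrary palettes of size $\Delta+1$~\cite{KK2}. Both papers suggest that $\ln n+\omega(1)$ should suffice. Result~\ref{res:main} confirms this, so it is new even in the original setting of~\cite{ACK}.

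\paragraph{Optimality and scope.} Result~\ref{res:main} is attained by the complete graph for all $\ell=o(\sqrt n)$, and by disjoint $(\Delta+1)$-cliques for all $\ell=o(\sqrt\Delta)$ (Proposition~\ref{prop:lower}). We do not determine the finer dependence on $\Delta$ when $\Delta=O(\log^2 n)$. Our theorem concerns the existence of a coloring, and we make no claim about running time.

\subsection{Our Techniques}

As in~\cite{ACK,AA,KK1,KK2}, which build on~\cite{Reed,HSS}, we separate almost-cliques from sparse vertices. We color an almost-clique using the colorful matchings of~\cite{ACK}, followed by Hall's theorem. Three further steps give the exact bound.

First, we set aside only \emph{tight} almost-cliques, whose palettes are on average barely larger than the almost-clique itself. A shifting argument reduces their matching problem to nested palettes. We deduce that they obey the clique bound however the rest of the graph is colored.

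Second, we prove that once the tight almost-cliques are gone, every vertex can be given slack, even when degrees vary widely (Lemma~\ref{lem:structure}). We create the slack by a one-shot random coloring~\cite{MRbook}. The sources of slack and the distinction between heavy and light colors come from~\cite{HKNT}. The use of the local lemma inside the samples, needed at low degrees, comes from~\cite{KK1}. We implement it by Moser--Tardos resampling~\cite{MT}, at a cost of $O(1)$ samples per vertex.

Third, slack alone leaves a sparse vertex with a failure probability of $e^{-c\ell}$ for a small constant $c$, which is too large. We therefore let a vertex jump the queue when few of its samples remain available. This rule is reminiscent of Br\'elaz's heuristic~\cite{Brelaz} and of Beck's treatment of dangerous events~\cite{Beck}. We show that only a sparse random set of vertices ever jumps, so no vertex runs out of samples while it waits.

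\subsection{Recent Related Work}

Ashvinkumar and Kenney~\cite{AK} reproved the theorem of~\cite{ACK} using spread distributions. We do not address their conjecture on spread distributions for $(\deg+1)$ palettes. Assadi and Yazdanyar~\cite{AY} gave a simple asymmetric variant of palette sparsification with $O(\log^2 n)$ samples per vertex on average; see also~\cite{McG}. Extensions to graphs with sparse neighborhoods and to hypergraphs appear in~\cite{Dhawan,CE}.

\section{Preliminaries}

\paragraph{Notation.} Let $[k]:=\{1,\dots,k\}$, $N[v]:=N(v)\cup\{v\}$, and $q_v:=|S(v)|$. Thus $|N[v]|\le q_v$. Under a partial coloring, a color of $S(v)$ is \emph{blocked} at $v$ if it appears on a neighbor of $v$, and \emph{available} otherwise.

It suffices to prove Result~\ref{res:main} along an arbitrary sequence of instances with $n\to\infty$, and we may pass to subsequences. The bound is trivial if $ne^{-\ell}\to\infty$. We therefore assume throughout its proof that
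\[
n=O(e^{\ell}),\qquad\text{and hence } \ell\to\infty .
\]
Fix a sufficiently small absolute constant $\eps>0$, and put $\rho:=10\eps$ and $\delta:=1/\sqrt{\ln\ell}$. Hidden constants may depend on $\eps$ and on the bound on $ne^{-\ell}$. A probability is \emph{negligible} if it is $O(e^{-2\ell})$.

\subsection{Probabilistic Tools}

A \emph{batch} of size $t$ at $v$ is a uniformly random $t$-subset of $S(v)$. If $q_v\ge\ell$, we can generate the sample $L(v)$ by drawing independent batches of total size at most $\ell$ and completing their union at random to an $\ell$-set. So colors found in such batches belong to $L(v)$.

Let $X$ count either the successes in at most $k$ independent trials of probability at most $p$, or the elements of a batch of size $k$ in a fixed set of density at most $p$. A union bound gives
\begin{equation}\label{eq:tail}
\Pr(X\ge x)\le 2^kp^x .
\end{equation}
We also use Chernoff bounds for binomial and hypergeometric variables, and two further tools.

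\begin{proposition}[Talagrand's inequality, in the form of~\cite{MR14}]\label{prop:tal}
Let $X\ge0$ be determined by independent trials. Suppose that changing one trial changes $X$ by at most $c$, and that whenever $X\ge s$, some $rs$ trials certify this. Then for $t\ge0$,
\[
\Pr\Bigl(|X-\E X|>t+20c\sqrt{r\,\E X}+64c^2r\Bigr)\le4\exp\Bigl(-\frac{t^2}{8c^2r(\E X+t)}\Bigr).
\]
\end{proposition}

\begin{proposition}[cf.~\cite{MT}]\label{prop:mt}
Consider finitely many events determined by independent variables, and write $E'\sim E$ if distinct events $E,E'$ share a variable. Suppose $\Lambda\ge1$ and $x(E)\in(0,1/2]$ satisfy $\Lambda\Pr(E)\le x(E)\prod_{E'\sim E}(1-x(E'))$ for every $E$. Draw $R$ independent copies of each variable. Except with probability $2\Lambda^{-R}\sum_Ex(E)$, one can select a copy of each variable so that none of the events occurs.
\end{proposition}

Appendix~\ref{app:mt} derives Proposition~\ref{prop:mt} from~\cite{MT}.

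\subsection{Almost-Cliques for Arbitrary Palettes}

For a vertex $v$ in a set $C$, let $a_v:=|C\setminus N[v]|$ be its number of non-neighbors in $C$.

\begin{definition}[Almost-clique]\label{def:ac}
A set $C$ of $m\ge1$ vertices is an \emph{almost-clique} if for all $u,v\in C$, possibly equal,
\[
\ell<q_v\le(1+\eps)m,\qquad a_v\le\eps m,\qquad |S(u)\cap S(v)|\ge(1-\eps)m .
\]
It is \emph{tight} if also $\frac1m\sum_{v\in C}q_v\le m+\theta(m)$, where $\theta(y):=\max\{\ell/4,\;y/\ell^2\}$.
\end{definition}

A vertex of an almost-clique has at most $q_v-m+a_v\le2\eps m$ neighbors outside it.

We next measure how much slack a set $U$ of neighbors can provide to a vertex with palette $S$. Let $q:=|S|\ge|U|$. For a color $c$, define
\[
K_c:=\{u\in U:c\in S(u)\},\qquad I_c:=\sum_{u\in K_c}\frac1{q_u},\qquad J_c:=\sum_{(u,w)}\frac1{q_uq_w},
\]
where the last sum is over ordered pairs of distinct non-adjacent vertices of $K_c$. Call $c$ \emph{heavy} if $I_c>2$ and \emph{light} otherwise. Let $h$ be the number of heavy colors, and put
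\[
\alpha:=\sum_{\text{light }c\notin S}I_c,\qquad \beta:=\sum_{\text{light }c\in S}J_c,\qquad \Sigma(S,U):=(q-|U|)+h+\alpha+\beta .
\]

\begin{lemma}\label{lem:structure}
Suppose that $q$ and all $q_u$ with $u\in U$ exceed $\ell$ and are at least $y>0$.
\begin{enumerate}
\item If $U$ contains no almost-clique, then $\Sigma(S,U)\ge\eps^3y$.
\item If $U$ contains no tight almost-clique, then $\Sigma(S,U)\ge\eps^3\theta(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sigma:=\Sigma(S,U)$ and take neighborhoods inside $U$. If either conclusion fails, then $\Sigma\le\eps^3q$ and $\Sigma\le\eps^3q_u$ for all $u\in U$. Under this assumption we find an almost-clique in $U$ of size $m\ge y/2$ whose average palette size is at most $m+1500\Sigma/\eps$. Since $\theta(m)\ge\theta(y)/2$, this proves both parts.

Let $W:=\sum_{u\in U}1/q_u$. A vertex with $q_u>2q$ has at least $q_u-q-h\ge q_u/4$ light colors outside $S$. So there are at most $4\alpha$ such vertices, and $W\ge(|U|-4\alpha)/(2q)\ge1/4$.

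\emph{Neighbors have similar palettes.} Define
\[
\sigma(u,w):=\frac{2|S(u)\cap S(w)|}{q_u+q_w},\qquad f(u):=\bigl(q_u-|N[u]|\bigr)+\sum_{w\in N[u]}\bigl(1-\sigma(u,w)\bigr).
\]
All terms of $f(u)$ are non-negative. Let $T$ be the set of light colors in $S$. Since $\sum_cI_c=|U|$ and $I_c\le W$, we have $\sum_{c\in T}I_c\ge|U|-\alpha-hW$. The inequality $I_c^2\ge2I_c-1$ then gives
\[
\sum_{c\in T}I_c^2\ge2|U|-2\alpha-2hW-q .
\]
On the other hand, $|S(u)\cap S(w)|/(q_uq_w)=\frac12(1/q_u+1/q_w)\sigma(u,w)$. Expanding the squares and using symmetry,
\[
\sum_{c\in T}I_c^2\le\beta+\sum_{u\in U}\frac1{q_u}\sum_{w\in N[u]}\sigma(u,w)=\beta+|U|-\sum_{u\in U}\frac{f(u)}{q_u}.
\]
Hence $\sum_uf(u)/q_u\le2\Sigma+2hW\le10\Sigma W$.

\emph{Similar neighbors are mostly adjacent.} Let $B_u:=\{w\in N[u]:|S(u)\triangle S(w)|\le\eps q_u/10\}$, and let $\nu(u)$ count the ordered pairs $(w,w')$ of distinct non-adjacent vertices in $B_u$. Such a pair shares at least $q_u/2$ light colors, so it contributes at least $1/(3q_w)$ to $\sum_{\text{light }c}J_c$. It lies in $B_u$ for at most $q_w$ vertices $u$, each with $q_u\ge q_w/1.1$. Since $J_c\le I_c^2\le2I_c$ for light $c$,
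\[
\sum_u\frac{\nu(u)}{q_u^2}\le4\sum_{\text{light }c}J_c\le4(\beta+2\alpha)\le32\Sigma W .
\]

Averaging with weights $1/q_u$, we find $u$ with $f(u)+\nu(u)/q_u\le42\Sigma$. Let $C$ consist of the vertices of $B_u$ with at most $\eps q_u/10$ non-neighbors in $B_u$, and let $m:=|C|$. Note that $1-\sigma(u,w)=|S(u)\triangle S(w)|/(q_u+q_w)$. So each $w\in N[u]\setminus B_u$ contributes at least $\eps/30$ to $f(u)$, and
\[
q_u\ge m\ge q_u-\frac{30f(u)}{\eps}-\frac{10\nu(u)}{\eps q_u}\ge q_u-\frac{1260\Sigma}{\eps}\ge\Bigl(1-\frac{\eps}{10}\Bigr)q_u .
\]
Thus $C$ is an almost-clique. Finally, $q_w-q_u\le3q_u(1-\sigma(u,w))$ for $w\in B_u$. The average palette size in $C$ is therefore at most $q_u+4f(u)\le m+1500\Sigma/\eps$.
\end{proof}

\section{The Sharp Palette-Sparsification Theorem}

\begin{theorem}\label{thm:main}
Let $G(V,E)$ be an $n$-vertex graph with finite palettes satisfying $|S(v)|\ge\deg(v)+1$, and let $\ell\ge1$ be an integer. Independently for each $v$, let $L(v)$ be a uniformly random subset of $S(v)$ of size $\min\{\ell,|S(v)|\}$. Then
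\[
\Pr\bigl(G\text{ has no proper coloring from the lists }L\bigr)\le(1+o(1))\bigl(1-\exp(-ne^{-\ell})\bigr),
\]
where $o(1)\to0$ as $n\to\infty$, uniformly in $G$, $S$, and $\ell$.
\end{theorem}

Vertices with $q_v\le\ell$ keep their whole palettes and will be colored greedily at the very end. Among the other vertices, choose a maximal family of disjoint tight almost-cliques, and let $V'$ be the set of vertices left over. Within $V'$, choose a maximal family of disjoint almost-cliques. We call these \emph{loose}, and we call the remaining vertices of $V'$ \emph{sparse}. We color $V'$ first.

\smallskip
\emph{The schedule.} An \emph{item} is a sparse vertex or a loose almost-clique. The \emph{key} of a sparse vertex $v$ is $q_v$, and the key of a loose almost-clique $C$ is $\min_{u\in C}q_u^{1/4}$. Order the items by decreasing key, breaking ties arbitrarily. For $v\in V'$, let $y_v$ be the key of its item, so $(q_v/2)^{1/4}\le y_v\le q_v$. We divide the neighbors of $v$ in $V'$ into three groups:
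\begin{itemize}
\item the \emph{high} neighbors $u$, those with $q_u\ge q_v^4$;
\item the set $U_v$ of other neighbors in the item of $v$ or in earlier items;
\item the set $Y_v$ of other neighbors in later items.
\end{itemize}
Let $D_v:=q_v-|U_v|$, so that $|Y_v|\le D_v$. Let $z_v:=\eps^3q_v$ if $v$ is sparse, and $z_v:=\eps^3\theta(y_v)$ otherwise.

Every $u\in U_v$ has $q_u\ge y_v$. If $v$ is sparse, its neighbors in earlier almost-cliques are high, so $U_v$ contains only sparse vertices. By the maximality of our two families, Lemma~\ref{lem:structure} applies to every $v\in V'$ and gives
\begin{equation}\label{eq:z}
\Sigma(S(v),U_v)\ge z_v=\Omega\bigl(\max\{\ell,\;q_v^{1/4}/\ell^2\}\bigr).
\end{equation}

Vertices with much larger palettes rarely sample a color that matters to $v$.

\begin{claim}\label{clm:high}
For each $v\in V'$, the following hold except with negligible probability.
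\begin{enumerate}
\item At most $\delta\ell$ colors of $S(v)$ are sampled by high neighbors of $v$.
\item At most $\delta\ell$ colors of $\bigcup_{u\in U_v}S(u)$ are sampled by vertices $w$ that have a neighbor in $U_v$ and satisfy $q_w>q_v^{12}$.
\end{enumerate}
\end{claim}

\begin{proof}
The expected numbers of relevant pairs $(w,c)$ with $c\in L(w)$ are at most $q_v^2\ell/q_v^4\le1$ and $q_v^{10}\ell/q_v^{12}\le1$, respectively. The probability that several given pairs are all sampled is at most the product of their probabilities. So $r:=\lceil\delta\ell\rceil$ or more pairs are sampled with probability at most $1/r!=e^{-\omega(\ell)}$.
\end{proof}

The proof now has three parts. Part One creates slack in $V'$. Part Two shows how to color a single almost-clique, loose or tight. Part Three uses these to color all of $V'$.

\subsection{Part One: Creating Slack}

For a partial coloring, let $\sav(v)$ be the number of colored vertices in $U_v$ minus the number of distinct colors of $S(v)$ that appear on $U_v$. This quantity is non-negative and never decreases as the coloring is extended.

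\begin{lemma}\label{lem:slack}
Except with probability $O(ne^{-2\ell})$, there is a proper partial coloring of $G[V']$, determined by $O(1)$ batches of size one per vertex and using only their colors, such that for every $v\in V'$:
\begin{enumerate}
\item at most $2\eps q_v$ vertices of $U_v\cup Y_v$ are colored;
\item if $D_v\ge z_v/2$, then at most $D_v/4$ vertices of $Y_v$ are colored;
\item if $D_v<z_v/2$, then $\sav(v)\ge\eps^2z_v/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $u\in V'$ independently becomes \emph{active} with probability $\eps$, and then \emph{tries} a uniform color of $S(u)$. It keeps that color unless a neighbor $w$ with $q_w\ge q_u$ tries it too. The resulting partial coloring is proper. We define bad events for this experiment and avoid them using Proposition~\ref{prop:mt}.

\emph{The bad events.} Let $B_1(v)$ be the event that more than $2\eps q_v$ vertices of $U_v\cup Y_v$ are active. If $D_v\ge z_v/2$, let $B_2(v)$ be the event that more than $D_v/4$ vertices of $Y_v$ are active. By Chernoff bounds, these have probabilities $e^{-\Omega(q_v)}$ and $e^{-\Omega(D_v)}$.

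Now let $D_v<z_v/2$. With $S=S(v)$ and $U=U_v$, \eqref{eq:z} gives $h+\alpha+\beta\ge z_v/2$. For each heavy color $c$, shrink $K_c$ until its weight $I:=\sum_{u\in K_c}1/q_u$ lies in $(2,3]$. By the AM--GM inequality,
\[
\sum_{u\in K_c}\ \sum_{w\in N[u]\cap K_c}\frac1{q_uq_w}\le\sum_{u\in K_c}\frac{|N[u]|}{q_u^2}\le I .
\]
So the ordered non-adjacent pairs in $K_c$ have total weight at least $I^2-I\ge2$.

A \emph{witness} for a light color $c\notin S(v)$ is a single vertex of $K_c$. A witness for any other color $c$ is an unordered non-adjacent pair in $K_c$. A witness for $c$ is \emph{tried} if all its vertices try $c$. The expected number of tried witnesses, over all colors, is
\[
\kappa\ge\eps\alpha+\eps^2\beta/2+\eps^2h\ge\eps^2z_v/4 .
\]
A tried witness for $c$ is \emph{contested} if one of its vertices $u$ has a neighbor $w$ that tries $c$ and satisfies $q_u\le q_w\le q_v^{12}$. Let $X_1$ count the colors with a tried witness, and let $X_2$ count the colors with a contested one.

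Given that a witness for $c$ is tried, it is contested with probability at most $2\eps$. Also, with probability at least $1-3\eps$ no other vertex of $K_c$ tries $c$. Hence $(1-3\eps)\kappa\le\E X_1\le\kappa$ and $\E X_2\le2\eps\kappa$. One vertex changes each $X_i$ by at most $2$, and each counted color is certified by at most $3$ vertices. By Proposition~\ref{prop:tal}, each $X_i$ is within $\kappa/5$ of its mean except with probability $e^{-\Omega(\kappa)}$. So the event $B_3(v):=\{X_1-X_2<\kappa/2\}$ has probability $e^{-\Omega(z_v)}$.

\emph{Avoiding the bad events.} Give $B_1(v)$, $B_2(v)$, $B_3(v)$ the weights $g=c_0q_v$, $c_0D_v$, $c_0z_v$, respectively, where the constant $c_0>0$ is small enough that $\Pr(E)\le e^{-4g(E)}$ for each bad event $E$. All weights are $\Omega(\ell)$. Put $x(E):=e^{-g(E)}$.

Call an event of $v$ \emph{low} if $q_v\le\ell^{20}$, and call a vertex $w$ \emph{low} if $q_w\le\ell^{240}$. By \eqref{eq:z}, events that are not low have weight $\Omega(\ell^3)$, so their $x$-values sum to $o(1)$. A low event of $v$ depends only on low vertices, joined to $v$ by paths of length at most two through low vertices. So each vertex influences at most $\ell^{O(1)}$ low events.

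Moreover, every bad event $E$ depends on at most $g(E)\ell^{O(1)}$ low vertices. This is clear for $B_1$ and $B_2$. The event $B_3(v)$ depends on at most $q_v^5$ vertices, all with palettes of size at least $(q_v/2)^{1/4}$, so it involves a low vertex only if $q_v\le\ell^{O(1)}$. Consequently
\[
\sum_{E'\sim E}x(E')\le o(1)+g(E)\,\ell^{O(1)}e^{-\Omega(\ell)}\le g(E),
\]
and $x(E)\prod_{E'\sim E}(1-x(E'))\ge e^{-3g(E)}$. Proposition~\ref{prop:mt} applies with $\Lambda=\min_Ee^{g(E)}=e^{\Omega(\ell)}$. With a large enough constant $R$, we avoid all bad events except with probability $O(ne^{-2\ell})$.

The first two properties follow at once. For the third, each color counted by $X_1-X_2$ has a tried, uncontested witness. By Claim~\ref{clm:high}, all but $\delta\ell$ of these witnesses keep their color, and each that does contributes at least one to $\sav(v)$. Hence $\sav(v)\ge\kappa/2-\delta\ell\ge\eps^2z_v/9$.
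\end{proof}

\subsection{Part Two: Coloring an Almost-Clique}

The next definition describes the uncolored part of an almost-clique when its turn comes. The set $A(v)$ will be the set of colors available at $v$.

\begin{definition}[Dense instance]
A \emph{dense instance} is a set $C$ of $m\ge1$ vertices together with sets $A(v)\subseteq S(v)$ such that for all $u,v\in C$, possibly equal,
\[
\ell<q_v\le(1+\rho)m,\qquad a_v\le\rho m,\qquad |A(u)\cap A(v)|\ge(1-\rho)m .
\]
For an integer $s_0\ge0$, it has \emph{slack} $s_0$ if $|A(v)|\ge m-a_v+s_0$ for all $v\in C$. To \emph{color} it is to color $G[C]$ properly, giving each $v$ a sampled color from $A(v)$.
\end{definition}

\begin{lemma}\label{lem:dense}
Fix a dense instance on $m$ vertices.
\begin{enumerate}
\item If it has slack $s_0\ge\max\{20,\;me^{-0.8\ell}\}$, then batches of total size at most $0.995\ell$ per vertex suffice to color it, except with negligible probability.
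\item If it has slack $0$ and $\frac1m\sum_vq_v\le m+\theta(m)$, then it can be colored from the lists $L$ with probability at least $\exp\bigl(-(1+o(1))me^{-\ell}\bigr)$, uniformly over such instances.
\end{enumerate}
\end{lemma}

We first give common colors to some non-adjacent pairs, and then give distinct colors to everyone else. Following~\cite{ACK}, a \emph{colorful matching} is a set of disjoint non-adjacent pairs $uv$ in $C$ with distinct colors, where the color of $uv$ lies in $A(u)\cap A(v)$ and is sampled by both ends.

\begin{lemma}\label{lem:colorful}
Let $F$ be a bipartite graph with sides $P,Q\subseteq C$, no isolated vertices, and maximum degree at most $d$, whose $N\ge1$ edges are non-edges of $G$. Let $j,b,t$ be positive integers with $2b\le t\le\ell$ such that
\[
b\deg_F(v)\le\sqrt\rho\,m\ \text{ for all }v\in P,\qquad (j-1)\Bigl(2d+\frac{\min\{m,N\}}{b}\Bigr)\le\frac N4 .
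\]
If each vertex of $F$ draws a batch of size $t$, then these batches contain a colorful matching of size $j$, except with probability $2e^{-300t}+\exp\bigl(j-tbN/(10m)\bigr)$.
\end{lemma}

\begin{proof}
Expose the batches of $Q$. For each $v\in P$, go through its edges $vu$ in a fixed order. If the batch of $u$ contains $b$ colors of $A(u)\cap A(v)$ not assigned to earlier edges at $v$, assign $b$ such colors to $vu$. At most $(2\rho+\sqrt\rho)m\le2\sqrt\rho\,q_u$ colors of $S(u)$ are excluded, and this set is independent of the batch of $u$. By \eqref{eq:tail}, the edge receives no colors with probability at most $(8\sqrt\rho)^{t/2}\le e^{-300t}$. By Markov's inequality, half of the edges receive colors except with probability $2e^{-300t}$. We then have at least $bN/2$ triples $(v,u,c)$, and each pair $(v,c)$ is in at most one of them.

Now expose the samples of $P$ one at a time. A triple is \emph{live} if the current matching uses none of its entries. When $v$ draws $c$ and some $(v,u,c)$ is live, add $vu$ with color $c$ to the matching. Each addition kills at most $2db+\min\{m,N\}$ triples. So if fewer than $j$ additions occur, at least $bN/4$ triples stay live throughout.

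The color of a live triple at $v$ has not been drawn by $v$ before. Hence a draw by $v$ succeeds with conditional probability at least $1/q_v$ times the number of live triples at $v$. Let $X$ be the number of successes and $\Pi$ the sum of their conditional probabilities over all draws. Then $X<j$ implies $\Pi\ge tbN/(5m)$. A draw with success probability $p$ multiplies $e^{-X}$ by at most $e^{-p/2}$ in conditional expectation, so $\E\, e^{\Pi/2-X}\le1$. Markov's inequality finishes the proof.
\end{proof}

Let $\ba:=\frac1m\sum_va_v$, and let $m_1$ be the number of vertices with $a_v\ge1$. We use Lemma~\ref{lem:colorful} in three ways.

\begin{claim}\label{clm:three}
The following hold in a dense instance.
\begin{enumerate}
\item[(a)] If $\ba\ge1/100$ and $2\cdot10^7\le t\le\ell$, batches of size $t$ contain a colorful matching of size $\lceil100\ba\rceil$ except with probability $3e^{-300t}$.
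\item[(b)] If $m_1>m\ln\ell/(10\ell)$, batches of size $\lfloor\ell/100\rfloor$ contain a colorful matching of size $1$ except with negligible probability.
\item[(c)] If $1/100\le\ba=O(1)$ and $m=\Theta(e^\ell)$, batches of size $\lfloor\ell/100\rfloor$ at a suitable fixed set of $O(m\ell^{-3/2})$ vertices contain a colorful matching of size $\lceil100\ba\rceil$ with probability $1-o(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $F$ be a maximum cut of the complement of $G[C]$, so $N\ge\ba m/4$. Take $d=\rho m$ and $b=10^7$. The hypotheses hold because $j-1\le100\ba$ and $\rho$ is small. Since $j\le200\ba$, we have $j-tbN/(10m)\le-300t$.

(b) A minimal edge cover of the $m_1$ non-isolated vertices of the complement is a forest of stars with $N\ge m_1/2$ edges. Put the centers in $Q$ and the leaves in $P$, and take $b=\lfloor\sqrt\rho\,t\rfloor$. Then $tbN/m=\Omega(\ell\ln\ell)$.

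(c) Keep each edge of the cut in (a) independently with probability $\pi:=\ell^{-3/2}$. By Chernoff bounds, some outcome has maximum degree at most $d:=2\pi\rho m$ and between $\pi\ba m/8$ and $\pi\ba m$ edges. Use it as $F$, with $b=\lfloor t/2\rfloor$. The hypotheses hold because $j=O(1)$, $b\to\infty$, and $\pi b\to0$. Finally, $tbN/m=\Omega(\sqrt\ell)$.
\end{proof}

For the remaining vertices we use the following lemma, proved in Section~\ref{sec:hall}.

\begin{lemma}\label{lem:hall}
Consider $M\le n$ vertices with $q_v>\ell$ and sets $A'(v)\subseteq S(v)$ such that $0.999M\le|A'(v)|\le q_v\le1.001M$. Let $s\ge0$ be an integer such that $|A'(v)|\ge M+s$ for at least $0.97M$ vertices. Each $v$ independently draws a batch of size $t_v\in[0.98\ell,\ell]$. Define
\[
w_v:=\frac{t_v}{q_v}+\frac{t_v^2}{2q_v^2},\qquad p_i:=\exp\Bigl(-\sum_{v:\,|A'(v)|\ge i}w_v\Bigr),\qquad \mu:=\sum_{i=1}^{M+s}p_i .
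\]
Let $\phi$ be the probability that the vertices cannot be given distinct colors, each from $A'(v)$ and from the batch of $v$. Then
\[
\phi\le2\Bigl(\frac{e^2\mu}{s+1}\Bigr)^{s+1}+O(e^{-2\ell}).
\]
If $s=0$ and $\mu=O(1)$, then also $\phi\le1-e^{-\mu}+o(\mu)+O(e^{-2\ell})$.
\end{lemma}

The hypotheses immediately give
\begin{equation}\label{eq:crude}
w_v\le1.52\,\ell/M\qquad\text{and}\qquad p_i\le e^{-0.94\ell}\quad\text{for } i\le M+s.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
We will use a colorful matching of size $j$, where either $j=\lceil100\ba\rceil$, or $j=0$ and $\ba<1/100$. Color its pairs and remove its colors from all the sets $A(v)$. This leaves $M:=m-2j$ vertices with sets $A'(v)$. With $s:=s_0+\lceil j/2\rceil$,
\[
|A'(v)|\ge m-a_v+s_0-j=M+s+\lfloor j/2\rfloor-a_v .
\]
For $i\ge0$, let $k_i$ count the remaining vertices with $|A'(v)|<M+s-i$. These vertices have $a_v>\lfloor j/2\rfloor+i$. Hence $\sum_ik_i\le\ba m$, and $k_i\le k_0\le\min\{m_1,m/50\}$ by Markov's inequality. As $j\le100\rho m+1$ and $\rho$ is small, Lemma~\ref{lem:hall} applies to the remaining vertices with fresh batches.

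\emph{First part.} Take $j=0$ if $\ba<1/100$. Otherwise use Claim~\ref{clm:three}(a) with $t=\lfloor\ell/100\rfloor$, which fails with negligible probability. Take $t_v=\lceil0.98\ell\rceil$. By \eqref{eq:crude}, $\mu/(s+1)=O(e^{-0.14\ell})$. Since $s\ge20$, $\phi$ is negligible.

\emph{Second part.} Here $s_0=0$. Put $x:=me^{-\ell}=O(1)$. It suffices to bound the failure probability by $1-e^{-x}+o(x)$ along every sequence of instances, and we may pass to subsequences. Let $t_v$ be $\ell$ minus the size of the batch that $v$ used for the matching. Let $W$ be the sum of $w_v$ over the remaining vertices. Using $M+s\le m$, $w_v\le2\ell/m$, and $e^y\le1+ye^y$, we get
\begin{equation}\label{eq:mu}
\mu\le e^{-W}\sum_{i=0}^{M+s-1}e^{2\ell k_i/m}\le e^{-W}\bigl(m+2\ell\ba\,e^{2\ell k_0/m}\bigr).
\end{equation}

\emph{Case 1: $\ba<1/100$, and either $m\ge e^{\ell/2}$ or $m_1\le m\ln\ell/(10\ell)$.} Take $j=0$ and $t_v=\ell$. The average palette size is at most $\min\{m+\theta(m),(1+\rho)m\}$. By convexity,
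\[
W\ge\ell-\frac{\ell\,\theta(m)}{m}+\frac{\ell^2}{3m}\ge\ell-\frac1\ell .
\]
The term $2\ell\ba e^{2\ell k_0/m}$ is $o(m)$. Indeed, if $m\ge e^{\ell/2}$, it is at most $\ell e^{\ell/25}$. Otherwise, we have $\ba\le m_1^2/m\le m(\ln\ell)^2/\ell^2$ and $e^{2\ell k_0/m}\le\ell^{1/5}$. So $\mu\le(1+o(1))x$, and the last statement of Lemma~\ref{lem:hall} gives the required bound.

In the other cases take $j=\lceil100\ba\rceil\ge1$, so that $s\ge\max\{1,j/2\}$. Define $\lambda$ by $e^{-\lambda}=x/j$. Then $-O(1)\le\lambda\le\ell$ and $e^{-\lambda}\le x$.

\emph{Case 2: $\lambda\ge\ell/2$.} This includes all remaining instances with $\ba<1/100$. By Claim~\ref{clm:three}(a) or (b), batches of size $\lfloor\ell/100\rfloor$ give the matching except with negligible probability. By \eqref{eq:crude}, $\mu/(s+1)=O(e^{0.06\ell-\lambda})=O(e^{-0.88\lambda})$. Since $s+1\ge2$, the failure probability is $o(e^{-\lambda})=o(x)$.

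If instead $\lambda<\ell/2$, then $1/100\le\ba\le j<me^{-\ell/2}$ and $\theta(m)=m/\ell^2$. So \eqref{eq:mu} gives $\mu\le(1+o(1))me^{-W}$. By convexity, the sum of $1/q_v$ over the remaining vertices is at least $1-o(1/\ell)$.

\emph{Case 3: $\lambda<\ell/2$ and $\lambda\to\infty$.} Use Claim~\ref{clm:three}(a) with $t=\lfloor\lambda/100\rfloor$, which fails with probability $O(e^{-3\lambda})$. Then $W\ge\ell-t-o(1)$, so $\mu/(s+1)=O(e^{-0.99\lambda})$. Again the failure probability is $o(e^{-\lambda})=o(x)$.

\emph{Case 4: $\lambda=O(1)$.} Now $j=O(1)$ and $x=\Theta(1)$. Use Claim~\ref{clm:three}(c), which fails with probability $o(1)=o(x)$. It spends only $o(m)$ samples in total, so $W\ge\ell-o(1)$ and $\mu\le(1+o(1))x$. Replacing $s$ by $0$ preserves the hypotheses of Lemma~\ref{lem:hall} and can only decrease $\mu$. The last statement of that lemma finishes the proof.
\end{proof}

\subsection{Part Three: Greedy Coloring with Queue Jumping}

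\begin{lemma}\label{lem:greedy}
Except with probability $O(ne^{-2\ell})$, the graph $G[V']$ has a proper coloring from the lists $L$.
\end{lemma}

Start from the coloring of Lemma~\ref{lem:slack}. Give each uncolored sparse vertex a fresh batch of size $t:=\lfloor\ell/2\rfloor$, and let $\eta:=\eps^5/10$. An uncolored sparse vertex is \emph{urgent} if at most $\eta t/2$ colors of its batch are available. Repeat the following step until $V'$ is colored or the step is impossible.
\begin{quote}
If some vertex is urgent, give the first urgent vertex in the schedule an available color from its batch. Otherwise, take the first item containing an uncolored vertex. If it is a sparse vertex, give it an available color from its batch. If it is an almost-clique, color all its uncolored vertices with available colors from fresh batches, as in the first part of Lemma~\ref{lem:dense}.
\end{quote}
All remaining choices follow a fixed rule.

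For each sparse vertex $v$ that is uncolored at the start, list the colors of $S(v)$ in the order in which they become blocked while $v$ is uncolored, followed by the other colors. Break ties by a fixed order. Let $\xi_v\in\{0,1\}^{q_v}$ mark the positions of the batch of $v$ in this list.

\begin{claim}\label{clm:strings}
Conditioned on the batches of Part One, the strings $\xi_v$ are independent, and each is uniform among the strings with $t$ ones.
\end{claim}

\begin{proof}
Condition also on the batches of the almost-cliques. We can run the procedure by asking questions of the form ``is $c$ in the batch of $v$?''. We ask when $c$ becomes blocked at the uncolored vertex $v$. We ask about all remaining colors when $v$ is about to be colored or the procedure ends. These answers suffice to recognize urgent vertices, and $\xi_v$ is the sequence of answers at $v$.

Each question is determined by the earlier answers. If $i$ questions have been asked at $v$ and $k$ were answered yes, the next one at $v$ is answered yes with conditional probability $(t-k)/(q_v-i)$. Multiplying these probabilities gives the claim.
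\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Call $v$ \emph{unlucky} if the last $\lceil\eta q_v\rceil$ entries of $\xi_v$ contain at most $\eta t/2$ ones. By Claim~\ref{clm:strings} and a Chernoff bound, vertices are unlucky independently, each with probability at most $e^{-\eta t/8}$. For each $v\in V'$, the following hold except with negligible probability; the last two apply when $\xi_v$ is defined.
\begin{enumerate}
\item[(i)] At most $\delta q_v$ neighbors of $v$ are unlucky. If $D_v\ge z_v/2$, at most $\delta D_v$ vertices of $Y_v$ are unlucky.
\item[(ii)] The first $\lfloor3\eps q_v\rfloor$ entries of $\xi_v$ contain at most $t/2$ ones.
\item[(iii)] Every interval of at most $2\delta q_v$ entries of $\xi_v$ contains at most $\eta t/2$ ones.
\end{enumerate}
All three follow from \eqref{eq:tail}. For (i) the bound is $2^De^{-\eta t\delta D/8}$, where $D\in\{q_v,D_v\}$ is $\Omega(\ell)$. For (ii) it is $(12\eps)^{t/2}$. For (iii), every such interval lies in one of $O(1/\delta)$ fixed intervals of length at most $5\delta q_v$, so the bound is $O(1/\delta)\,2^t(5\delta)^{\eta t/2}=e^{-\omega(\ell)}$.

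We now argue deterministically, assuming (i)--(iii) and the conclusions of Claim~\ref{clm:high} and Lemma~\ref{lem:slack} for all $v\in V'$.

\emph{Only unlucky vertices become urgent.} Suppose that every urgent vertex colored so far is unlucky, and let $v\in V'$ be uncolored. Each colored vertex of $Y_v$ was colored in Part One or is unlucky. Let $r_v$ be the number of uncolored vertices in $U_v$, and let $r'_v$ be the number of colored vertices in $Y_v$. High neighbors block at most $\delta\ell$ colors at $v$. So the set $A(v)$ of available colors satisfies
\begin{equation}\label{eq:avail}
|A(v)|\ge r_v+D_v+\sav(v)-r'_v-\delta\ell\ge r_v+\eps^2z_v/10 .
\end{equation}
For the second inequality, recall that $\delta\ell=o(z_v)$. If $D_v\ge z_v/2$, use $r'_v\le(1/4+\delta)D_v$. Otherwise use $r'_v\le D_v$ and $\sav(v)\ge\eps^2z_v/9$.

If $v$ is sparse, \eqref{eq:avail} gives $|A(v)|\ge\eta q_v$. The available colors occupy a suffix of $\xi_v$, so $v$ can be urgent only if it is unlucky. By induction, this statement and \eqref{eq:avail} hold throughout the procedure.

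\emph{No sparse vertex gets stuck.} Initially at most $2\eps q_v+\delta\ell\le3\eps q_v$ colors are blocked at $v$, so by (ii) no vertex is urgent. Consider the step after which $v$ first becomes urgent. It colors either one vertex or an almost-clique preceding $v$. In the latter case, the neighbors of $v$ that it colors are high. Either way, the step blocks at most $\delta\ell\le\delta q_v$ colors at $v$.

From then until $v$ is served, only urgent vertices are colored. They are unlucky, so by (i) they block at most $\delta q_v$ further colors at $v$. By (iii), $v$ loses at most $\eta t/2$ colors of its batch over this whole period. It had more than $\eta t/2$ beforehand, so one remains. A vertex that is served while not urgent has an available color by definition.

\emph{Almost-cliques rarely get stuck.} Let $C$ be a loose almost-clique of size $m$ whose turn has come. Applying Lemma~\ref{lem:slack} at any $v\in C$ shows that at most $2\eps q_v+\eps m+1\le4\eps m$ vertices of $C$ are colored. Each vertex of $C$ has at most $2\eps m$ outside neighbors, so any two uncolored vertices of $C$ have at least $(1-9\eps)m$ available colors in common. The uncolored vertices therefore form a dense instance. By \eqref{eq:avail} and \eqref{eq:z}, its slack is $\Omega(\max\{\ell,m^{1/4}/\ell^2\})$. This exceeds $\max\{20,me^{-0.8\ell}\}$ because $m=O(e^\ell)$.

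Thus, under our assumptions, the procedure can fail only by reaching an almost-clique that satisfies the hypothesis of the first part of Lemma~\ref{lem:dense} and cannot be colored. The fresh batches of an almost-clique are independent of the run before its turn. So, without any conditioning on our assumptions, this event has negligible probability for each almost-clique. A union bound completes the proof.
\end{proof}

\subsection{Wrap-Up: Proof of Theorem~\ref{thm:main}}

Color $V'$ by Lemma~\ref{lem:greedy}. Then process the tight almost-cliques one at a time, exposing the lists of each only at its turn. Consider one of size $m$. Its vertex $v$ has at most $q_v-m+a_v\le2\eps m$ outside neighbors, and hence at least $m-a_v$ available colors. So, whatever coloring has been chosen so far, it is a dense instance to which the second part of Lemma~\ref{lem:dense} applies. Finally, color the vertices with $q_v\le\ell$ greedily.

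The tight almost-cliques have at most $n$ vertices in total. The probability of success is therefore at least
\[
\bigl(1-O(ne^{-2\ell})\bigr)\exp\bigl(-(1+o(1))ne^{-\ell}\bigr)=\exp(-ne^{-\ell})-o(ne^{-\ell}).
\]
Since $ne^{-\ell}=O(1)$, we have $ne^{-\ell}=O\bigl(1-\exp(-ne^{-\ell})\bigr)$, and the theorem follows. \qed

\subsection{Proof of Lemma~\ref{lem:hall}: Matchings from Unequal Palettes}\label{sec:hall}

We first reduce to nested palettes. The following claim is proved in Appendix~\ref{app:shift}.

\begin{claim}\label{clm:shift}
Let $R(v)\subseteq A'(v)$ be independent random sets, where the law of $R(v)$ is invariant under permutations of $A'(v)$. Relabeling each $A'(v)$ separately as $\{1,\dots,|A'(v)|\}$ does not increase the probability that the sets $R(v)$ have distinct representatives.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:hall}]
By Claim~\ref{clm:shift}, we may assume that $S(v)=[q_v]$ and that $A'(v)$ is an initial segment. Join $v$ to a color $c\in[M+s]$ if $c$ lies in $A'(v)$ and in the batch of $v$. Write $\Gamma$ for neighborhoods in this bipartite graph. By Hall's theorem, failure gives a vertex set $X$ with $|\Gamma(X)|<|X|$. As in the classical argument of Erd\H{o}s and R\'enyi~\cite{ER}, we treat small and large $X$ from opposite sides.

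\emph{Small sets.} Let $|X|=k\le0.51M$. A given vertex has all its neighbors in a given set of $k-1$ colors with probability at most $\bigl((k+0.002M)/(0.999M)\bigr)^{0.98\ell}$. For $k\le0.001M$ this is at most $e^{-5\ell}$, and the union bound gives $\sum_{k\ge1}(2M^2e^{-5\ell})^k=O(e^{-3\ell})$. The larger values of $k$ contribute at most $8^M\cdot0.52^{0.00098\ell M}$ in total. This is negligible because $M\ge\ell/2$.

\emph{Large sets.} If $|X|>0.51M$, choose a set $Y$ of $M-|X|+s+1\le M/2$ colors outside $\Gamma(X)$. Then $|\Gamma(Y)|\le|Y|-s-1$. Pass to a minimal subset $Y$ with this property, and write $y:=|Y|$ and $z:=|\Gamma(Y)|$. By minimality, $y=z+s+1$, and each vertex of $\Gamma(Y)$ has at least two neighbors in $Y$.

A batch at $v$ misses $i$ given colors of $S(v)$ with probability at most $(1-t_v/q_v)^i\le e^{-iw_v}$. It contains two colors of $Y$ with probability at most $(1.01y\ell/M)^2$. Also $\sum_{|Y|=y}\prod_{c\in Y}p_c\le(e\mu/y)^y$. So the case $z=0$ has probability at most $(e\mu/(s+1))^{s+1}$.

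For $z\ge1$, omitting the vertices of $\Gamma(Y)$ from the sums defining $p_c$, $c\in Y$, costs a factor of at most $e^{1.52yz\ell/M}\le e^{0.76\ell z}$ by \eqref{eq:crude}. The probability for this $z$ is thus at most
\[
\Bigl(\frac{e\mu}{y}\Bigr)^{y}e^{0.76\ell z}\Bigl(\frac{eM}{z}\Bigr)^z\Bigl(\frac{1.01y\ell}{M}\Bigr)^{2z}
\le\Bigl(\frac{e^2\mu}{s+1}\Bigr)^{s+1}\Bigl(\frac{8\ell^2e^{0.76\ell}\mu}{M}\Bigr)^z ,
\]
where we used $(y/z)^z\le e^{s+1}$. By \eqref{eq:crude}, $\mu/M=O(e^{-0.94\ell})$. So the sum over $z\ge1$ is $o(1)\cdot(e^2\mu/(s+1))^{s+1}$, which proves the first bound.

Now let $s=0$ and $\mu=O(1)$. The terms with $z\ge1$ contribute $o(\mu)$, and $z=0$ means that some color is isolated. If $\mu\to0$, this has probability at most $\mu=1-e^{-\mu}+o(\mu)$. Otherwise we may assume that $\mu$ has a positive limit, so $M=\Omega(e^{0.94\ell})$.

For fixed $i$ we have $1-t_v/(q_v-i)=\exp(-w_v+O(\ell^2/M^2))$. Hence, uniformly over sets $Y$ of a fixed size, all colors of $Y$ are isolated with probability $(1+O(\ell^2/M))\prod_{c\in Y}p_c$. Since $\max_cp_c\to0$, the $y$-th factorial moment of the number of isolated colors is $\mu^y+o(1)$ for each fixed $y$. This number is therefore asymptotically Poisson, and it is positive with probability $1-e^{-\mu}+o(1)$.
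\end{proof}

\section{A Matching Lower Bound}

The usual clique example (see~\cite{ACK,KK1}) shows that Theorem~\ref{thm:main} is asymptotically exact.

\begin{proposition}\label{prop:lower}
Let $G$ be an $n$-vertex disjoint union of cliques of size $q\to\infty$, where $q=n$ is allowed. Let every palette be $[q]$, and let $\ell=o(\sqrt q)$. Then the lists $L$ contain no proper coloring with probability at least $(1-o(1))\bigl(1-\exp(-ne^{-\ell})\bigr)$.
\end{proposition}

\begin{proof}
Each clique must sample every color. A given clique misses a given color with probability $p=(1-\ell/q)^q=(1-o(1))e^{-\ell}$. The indicators of the events $c\in L(v)$ are negatively associated~\cite{JP}. The $n$ events ``this clique samples this color'' are increasing in disjoint sets of these indicators. So all of them hold with probability at most $(1-p)^n\le e^{-np}$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:mt}}\label{app:mt}

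This is the calculation of~\cite[Section~4]{MT}. Run the Moser--Tardos algorithm with the $R$ copies of each variable as its first $R$ values. It succeeds using only these copies unless some variable is resampled $R$ times. In that case, the witness tree of its $R$-th resampling has at least $R$ nodes.

By~\cite[Lemma~2.1]{MT}, only proper witness trees occur, and each occurs with probability at most the product of $\Pr(E)$ over its labels. Put $x'(E):=x(E)\prod_{E'\sim E}(1-x(E'))$. By~\cite[Lemma~3.1]{MT}, the products of $x'$ over the labels, summed over all proper trees with root $E$, total at most $x(E)/(1-x(E))\le2x(E)$. Since $\Pr(E)\le x'(E)/\Lambda$, a tree with at least $R$ nodes occurs with probability at most $2\Lambda^{-R}\sum_Ex(E)$. \qed

\section{Proof of Claim~\ref{clm:shift}}\label{app:shift}

Identify the colors with positive integers. For $c<c'$, a \emph{shift} renames $c'$ as $c$ at every vertex whose set $A'(v)$ contains $c'$ but not $c$. Finitely many shifts turn all the sets into initial segments, so it suffices to consider one shift.

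Let $B$ be the set of vertices that have only $c$ of the two colors and sampled it. Define $B'$ likewise for $c'$. Among the vertices that have both colors, let $X$ and $X'$ be those that sampled $c$ and $c'$, respectively. Exchanging $c$ and $c'$ at all vertices that have both colors preserves the distribution. It swaps $X$ with $X'$ and fixes $B$, $B'$, and the samples of all other colors.

Fix the samples of the other colors. Let $\psi(P,P')$ indicate that distinct representatives exist when $c$ is sampled by exactly $P$ and $c'$ by exactly $P'$. It suffices to show that
\begin{equation}\label{eq:shift}
\psi(B\cup X,B'\cup X')+\psi(B\cup X',B'\cup X)\ge\psi(B\cup B'\cup X,X')+\psi(B\cup B'\cup X',X).
\end{equation}
The union $P\cup P'$ is the same in all four terms.

The vertex sets that can be matched into the other colors form a transversal matroid. Let $\mathcal M$ be its dual, and let $r$ be the rank of $\mathcal M$. If $r=0$ or $r\ge3$, then $\psi$ is constant. If $r=1$, then $\psi(P,P')=1$ exactly when $P\cup P'$ contains a non-loop of $\mathcal M$. In these cases \eqref{eq:shift} is an equality.

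If $r=2$, then $\psi(P,P')=1$ exactly when some $u\in P$ and $u'\in P'$ form a basis of $\mathcal M$. Equivalently, $P\cup P'$ has rank two and each of $P,P'$ contains a non-loop. We may assume that the common union has rank two. Let $b,b',x,x'$ indicate that $B,B',X,X'$ contain a non-loop. Then \eqref{eq:shift} reads
\[
(b\vee x)(b'\vee x')+(b\vee x')(b'\vee x)\ge(b\vee b'\vee x)\,x'+(b\vee b'\vee x')\,x .
\]
If $x=x'=1$, both sides equal $2$. If $x=x'=0$, the right side is $0$. Otherwise the inequality is $b+b'\ge b\vee b'$. \qed

\end{document}
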